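# The complete set of viscoelastic laws of an elastic solid with fluid inclusions, at high and low viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homogenizing an elastic solid with periodic viscous inclusions gives a law with memory. We determine which laws arise. Fix any anisotropic solid, any dimension $N\ge2$ and any fluid fraction. The high-viscosity limits are exactly the completely monotone relaxation tensors, possibly with a Newtonian part, that satisfy one explicit static inequality. We prove the dual characterization at low viscosity for incompressible solids at every fluid fraction, and for compressible solids at vanishing fluid fraction. One connected inclusion per period suffices, and the same geometry serves all frequencies. In particular, the closure of the set of memory kernels is the whole completely monotone cone.

## 1. Introduction

Casado-Díaz [6] models skin as an elastic matrix with periodic cells of Stokes fluid. For a body initially at rest he derives the macroscopic stress
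$$A_he(t)+\int_0^tS(t-t')e(t')\,dt'.$$
His stated aim is to learn which properties should be imposed on viscoelastic models of skin. He proves that $S$ is symmetric, decays exponentially and satisfies positivity conditions. We give conditions that are both necessary and sufficient.

### 1.1 Setting

Let $\mathbb S$ be the space of symmetric $N\times N$ matrices, $\mathbb S_0$ its trace-free subspace, and $P$ the projection onto $\mathbb S_0$. A *tensor* is a symmetric operator $X$ on $\mathbb S$, identified with the form $X[x]=Xx\cdot x$. For $u\in\mathbb S$, we write $u^2$ for the form $(u\cdot x)^2$. Put $a\odot b=(a\otimes b+b\otimes a)/2$. For a unit vector $n$, the spaces
$$V_n=\{a\odot n:a\in\mathbb R^N\},\qquad U_n=\{\tau\in\mathbb S:\tau n=0\}$$
are orthogonal complements.

A periodic $L^2$ field is a *strain field* if it has the form $\xi+e(\varphi)$, with $\xi$ constant, $\varphi$ periodic and $e$ the symmetric gradient. It is a *stress field* if it is divergence free. Equivalently, its Fourier coefficient at each $k\ne0$ lies in the complexification of $V_{k/|k|}$, respectively $U_{k/|k|}$. Writing $\langle\cdot\rangle$ for the mean, we have $\langle\sigma\cdot e\rangle=\langle\sigma\rangle\cdot\langle e\rangle$ for every such pair.

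The solid has compliance $A^{-1}$. It is *compressible* if $A^{-1}>0$, and *incompressible* if $A^{-1}$ is a nonnegative tensor with range $\mathbb S_0$. The fluid has strain rate $F\sigma/(2\mu)$. The Stokes fluid has $F=P$; we also allow any $F>0$.

The fluid occupies a measurable subset $O$ of the unit cube $Y$, with periodic indicator $\chi$. The effective compliance at Laplace variable $z>0$ is
$$J(z)[\Sigma]=\min\Big\{\Big\langle(1-\chi)A^{-1}[\sigma]+\frac{\chi}{2\mu z}F[\sigma]\Big\rangle:\ \sigma\text{ a stress field},\ \langle\sigma\rangle=\Sigma\Big\}.\tag{1}$$
For a compressible solid and $|O|<1$, the effective stiffness is $C(z)=J(z)^{-1}$.

A *cell* is a connected Lipschitz open set $O$ with $\overline O\subset Y$ and $Y\setminus\overline O$ connected. For a cell, a compressible solid and $F=P$, the Euler–Lagrange system of (1) is the Laplace-transformed cell problem of [6]. Thus $C(z)=A_h+\widehat S(z)$.

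For $E=\mathbb S$ or $\mathbb S_0$, let $\mathcal B(E)$ be the cone of functions
$$B(w)=\int_{[0,1]}f_\lambda(w)\,d\nu(\lambda),\qquad f_\lambda(w)=\frac{w}{(1-\lambda)w+\lambda},$$
where $\nu$ is a finite measure whose values are nonnegative tensors with range in $E$. A stiffness $C\in\mathcal B(\mathbb S)$ equals $z\widehat G(z)+z\,\nu(\{1\})$, where
$$G(t)=\int_{[0,1)}\frac{e^{-\lambda t/(1-\lambda)}}{1-\lambda}\,d\nu(\lambda).\tag{2}$$
By Bernstein's theorem, these $G$ are exactly the completely monotone relaxation tensors that are integrable at $0$. Complete monotonicity means $(-1)^kG^{(k)}\ge0$ for all $k\geq 0$.

### 1.2 Results

We treat two regimes in a common notation. In both, $h\to\infty$.

| Regime | law $X$ | $w$ | $h$ | $X_0$ | $X_1$ | $T_n$ | $E$ |
|---|---|---|---|---|---|---|---|
| (H) high viscosity, compressible solid | $C$ | $z$ | $2\mu$ | $A$ | $F^{-1}$ | $V_n$ | $\mathbb S$ |
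| (L) low viscosity | $J$ | $1/z$ | $1/(2\mu)$ | $A^{-1}$ | $F$ | $U_n$ | $\operatorname{ran}F$ |

Here $F^{-1}[x]=+\infty$ for $x\notin\operatorname{ran}F$. We write $X_{h,O}(w)$ for the effective law. It depends on $\mu$ and $z$ only through $\mu z$. So the two regimes also describe one fixed fluid observed on short and on long time scales.

Define forms on $E$ by
$$\Gamma(n)[\pi]=\max_{v\in T_n}\big(2\pi\cdot v-X_0[v]\big),$$
and let $\mathcal M$ be the convex hull of $\{\Gamma(n):|n|=1\}$. It is compact. It has positive definite elements because the $T_n$ span $\mathbb S$. Inverses on $E$ are extended by zero on $E^\perp$.

**Theorem 1 (characterization).** Let $N\ge2$ and $0\le\theta<1$. Assume one of the following:

1. regime (H);
2. regime (L), with $\operatorname{ran}A^{-1}=\operatorname{ran}F$;
3. regime (L), with a compressible solid, $F=P$ and $\theta=0$.

For a tensor-valued function $X$ on $(0,\infty)$, the following are equivalent.

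- (a) $X$ is the pointwise limit of $X_{h_k,O_k}$ for some $h_k\to\infty$ and measurable sets with $|O_k|\to\theta$.
- (b) There are cells $O_h$ with $|O_h|\to\theta$ and $X_{h,O_h}\to X$ pointwise as $h\to\infty$.
- (c) For some positive definite $M\in\mathcal M$ and some $B\in\mathcal B(E)$,
$$X(w)=X_0+\frac{\theta}{1-\theta}M^{-1}+B(w).$$

The main step is the following result, which needs none of the restrictions in cases 2 and 3.

**Theorem 2 (addition).** In either regime, if $X$ satisfies (b), then so does $X+B$ for every $B\in\mathcal B(E)$, with the same $\theta$.

**Corollary 3.**

1. In the model of [6], fix $A$ and $\theta$. The pointwise limits on $(0,\infty)$ of the kernels $-S$, as the viscosity and the cell vary with $|O|\to\theta$, are exactly the completely monotone tensor functions.
2. Let $N=3$ and $F=P$, and let the solid be isotropic and incompressible with shear modulus $m$. The isotropic low-viscosity limits are exactly $J(z)=P/(2z\widehat g(z))$, where $g\not\equiv0$ is completely monotone and
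$$g(0+)\le\frac{3(1-\theta)}{3+2\theta}\,m.$$

So the structural restriction on the kernel is complete monotonicity. Exponential decay does not survive in the closure: power laws and continuous relaxation spectra occur, with arbitrary anisotropy. Section 7 shows that, in regime (H), convergence of the laws implies convergence of the macroscopic motions.

### 1.3 Previous results and what is new

Memory produced by homogenization goes back to Sánchez-Palencia [17]. The necessary conditions in Theorem 1 rest on classical tools: the analytic representation of effective moduli [9, 10], and the Hashin–Shtrikman bound in the form of Willis [19] and Avellaneda [3]. Sequential laminates attain that bound [3, 7].

On the converse problem, the best results known to me are these.

- **Whole response functions.** Milton characterized them for planar scalar two-phase problems, which include antiplane shear [12, §18.5]. Bogdan [4] gives a criterion for isotropic three-dimensional conductivity through a limit of network tests. For viscoelastic composites there are bounds at one frequency [8] and antiplane bounds in time [11].
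- **One static tensor, with unrestricted moduli.** Every positive tensor is realizable, by Milton–Cherkaev [16] and Camar-Eddine–Seppecher [5].
- **One static tensor, with fixed solid and volume fraction.** Milton, Briane and Harutyunyan [14, 15] partly characterized mixtures with a void or rigid phase. Bogdan [4] recently characterized these tensor closures in dimensions two and three, answering Problem 8 of [13].

At a single value of $w$, Theorem 1 is a statement of the last kind, and I claim no priority for the static cases covered by [4]. The proof here does not use that paper; I have not compared the constructions.

The new result is the characterization of the **entire tensor-valued function of frequency, realized by one geometry**. It holds for a fixed anisotropic solid, in every dimension, and with an incompressible fluid. A static theorem does not give this, since it may choose a different geometry at each frequency.

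The results concern closures, in linear theory. I do not characterize the laws at a fixed finite viscosity. For a compressible solid with a low-viscosity Stokes fluid and $\theta>0$, I prove only Theorem 2.

The proof borrows thin walls from [14, 15], the diamond truss from [16], weakly attached thin fibres from [5], and pantographic beams from [1].

## 2. Preliminaries and necessity

*Trial fields* are strain fields in (H) and stress fields in (L). Fields of the other kind are *dual fields*. By (1) and Legendre duality,
$$X_{h,O}(w)[x]=\min\big\{\langle(1-\chi)X_0[\tilde x]+\chi hwX_1[\tilde x]\rangle:\ \tilde x\text{ a trial field},\ \langle\tilde x\rangle=x\big\}.\tag{3}$$
On $U_n$ we have $|P\tau|^2\ge|\tau|^2/N$. Hence $X_0$ and $X_1$ are positive definite on $T_n$, and the energy is coercive on trial fields of mean zero.

### 2.1 Representation

For $w\in\mathbb C\setminus(-\infty,0]$, the Lax–Milgram theorem solves the Euler–Lagrange equation of (3), analytically in $w$. The solution satisfies
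$$\operatorname{Im}X_{h,O}(w)[x]=h\operatorname{Im}w\,\langle\chi X_1[\tilde x]\rangle,$$
where the last form is taken Hermitian.

A scalar function that is nonnegative on $(0,\infty)$, analytic on the slit plane and has nonnegative imaginary part on the upper half-plane is $\int f_\lambda\,d\nu$ for a unique finite measure $\nu\ge0$. This is [18, Theorem 6.2] after a change of variable. By polarization, $X_{h,O}\in\mathcal B(\mathbb S)$.

Since $B(1)=\nu([0,1])$, the cone $\mathcal B(E)$ is closed under pointwise limits, and pointwise convergence is weak convergence of the measures. It is metrizable, so diagonal arguments are allowed. It implies locally uniform convergence on the slit plane. It also implies locally uniform convergence of (2) and its derivatives for $t>0$. Finite sums $\sum f_{\lambda_j}u_j^2$, with $0<\lambda_j<1$ and $u_j\in E$, are dense in $\mathcal B(E)$.

### 2.2 Continuity and cells

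Consider periodic compliance fields with $\alpha|P\sigma|^2\le j(y)[\sigma]\le\beta|\sigma|^2$, where $\alpha>0$. Let $j^*$ be the effective compliance. Let $\sigma,\sigma'$ be the minimizers for $j,j'$ with mean $\Sigma$. Coercivity, and testing with $\sigma'-\sigma$, give
$$\|\sigma\|_2\le c|\Sigma|,\qquad\|\sigma'-\sigma\|_2\le c\|(j'-j)\sigma\|_2,$$
with $c=c(\alpha,\beta,N)$. Thus $j^*$ is continuous under convergence in measure with fixed $\alpha,\beta$.

Every measurable set is a limit in measure of cells. First approximate it by a union of cubes from a fine grid. In each grid cube place a concentric cube, of relative side $1-\delta$ if the grid cube was selected and $\delta$ otherwise. Join consecutive cubes along a self-avoiding path through the whole grid, using coaxial square bars of relative width $\delta^2$. The result is a cell. It therefore suffices to prove (b) with measurable sets.

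### 2.3 Mixing

We use the classical reiteration theorem [2, Chapters 1–2]. Let $(Y_i)$ be a finite measurable partition of $Y$. The field equal to $j_i(ky)$ on $Y_i$ has an effective compliance that converges, as $k\to\infty$, to that of the field equal to $j_i^*$ on $Y_i$. The theorem is usually stated for uniformly positive fields. It extends to ours because the bound on minimizers gives
$$j^*\le(j+\epsilon\,\mathrm{Id})^*\le j^*+c^2\epsilon\,\mathrm{Id}.$$

Let $\mathcal L_h$ be the closure of the set of pairs $(J,|O|)$ at fixed $h$, with each law written in the variable $X$. By reiteration, $\mathcal L_h$ is stable under periodic mixing of finitely many members, with averaged fluid fractions. In particular, it contains the laminate of members $X',X$ in proportions $p,1-p$:
$$x\longmapsto\min_{v\in T_n}\big\{pX'[x+(1-p)v]+(1-p)X[x-pv]\big\}.\tag{4}$$
Irrational normals follow by continuity. In (H), formula (4) is the dual of the compliance formula, so it also holds when $X'$ is the incompressible fluid.

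Let $\mathcal L$ be the set of finite limits, as $h\to\infty$, of families $(X_h,\theta_h)\in\mathcal L_h$. Statement (b) says that $(X,\theta)\in\mathcal L$. The set $\mathcal L$ is closed and contains $(X_0,0)$. By §2.2 it is stable under periodic mixing. We may use any period lattice with a rational basis, or a dilate of one, since a further dilate contains $\mathbb Z^N$.

### 2.4 Proof that (a) implies (c)

In cases 1 and 2, for each $w$ there are numbers $\epsilon_h\to0$ such that, for large $h$,
$$hwX_1[x]-X_0[x]\ge2\pi\cdot x-\epsilon_h|\pi|^2\qquad(x\in\mathbb S,\ \pi\in E).$$
Insert this in (3) and minimize each Fourier mode. Since $\sum_{k\ne0}|\hat\chi(k)|^2=|O|(1-|O|)$, we obtain
$$X_{h,O}(w)[x]\ge X_0[x]+|O|\big(2\pi\cdot x-(1-|O|)M_O[\pi]-\epsilon_h|\pi|^2\big).$$
Here $M_O\in\mathcal M$ is the average of $\Gamma(k/|k|)$ with weights $|\hat\chi(k)|^2$. It does not depend on $w$.

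Pass to a subsequence along which $M_{O_k}\to M$. If $\theta>0$, finiteness of $X$ forces $M>0$ on $E$. Maximizing over $\pi$ gives
$$X(w)\ge X_0+\tfrac{\theta}{1-\theta}M^{-1}\qquad(w>0).\tag{5}$$
If $\theta=0$, we get (5) with any positive definite $M\in\mathcal M$.

In case 3, solve $\Delta\phi=(\operatorname{tr}\xi)(|O|-\chi)/(1-|O|)$ with $\phi$ periodic. The strain $\xi+\nabla^2\phi$ is trace free in $O$, and $\nabla^2\phi\to0$ in $L^2$ as $|O|\to0$. For small $\mu$, therefore,
$$C(z)[\xi]\le\langle A[\xi+\nabla^2\phi]\rangle\longrightarrow A[\xi].$$
This again gives (5).

The difference $B$ of the two sides of (5) lies in $\mathcal B(\mathbb S)$, because the atom of the representing measure of $X$ at $\lambda=0$ is $X(0+)$. If $E=\mathbb S_0$, the constant stress $I$ gives $X[I]\le X_0[I]$, so $BI=0$. Hence $B\in\mathcal B(E)$. ∎

## 3. Thin layers

Call a nonnegative tensor function $B$ *addable* if $(X+tB,\theta)\in\mathcal L$ whenever $(X,\theta)\in\mathcal L$ and $t\ge0$. Addable functions form a closed convex cone. To prove Theorem 2, it suffices to show that $f_\lambda u^2$ is addable for all $u\in E$ and $0<\lambda<1$.

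Put $\mathcal R_nB[x]=\min_{v\in T_n}B[x+v]$. Its kernel is $\ker B+T_n$. For finite $B$, therefore,
$$\operatorname{ran}\mathcal R_nB=\operatorname{ran}B\cap T_n^\perp.\tag{6}$$

**Lemma 4.** The function $w\mathcal R_nX_1$ is addable. If $(X_0+tB,0)\in\mathcal L$ for all $t\ge0$, with $B\geq 0$, then $\mathcal R_nB$ is addable. In particular, $\mathcal R_n$ preserves addability.

*Proof.* Let $(X_h,\theta_h)\to(X,\theta)$. Laminate $X_h$ with a proportion $p=t/h$ of fluid. The minimizers $v$ in (4) stay bounded, so the laminate converges to $X+tw\mathcal R_nX_1$.

For the second claim, laminate $X$ with a proportion $p$ of $X_0+tB/p$. The quantity minimized in (4) is
$$(tB+pX_0)[x+(1-p)v]+(1-p)X[x-pv].$$
Fixed $v$ gives the upper limit $X+t\mathcal R_nB$ as $p\to0$. At the minimizer $p|v|^2$ is bounded, so $pv\to0$. This gives the same lower limit. In both constructions the fluid fraction tends to $\theta$. ∎

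The range of $\mathcal R_nX_1$ is $E\cap T_n^\perp$, and these spaces span $E$. Hence there is a constant tensor $B_E\ge0$ with range $E$ such that $wB_E$ is addable.

Call a matrix *basic* if it is a multiple of a *fibre* $r\otimes r$ in (H), or of a *slip* $a\odot n$ with $a\perp n$ in (L). Each basic line is a finite intersection of spaces $T_n^\perp$:
$$\mathbb R\,r\otimes r=\bigcap_{i=1}^{N-1}U_{n_i}\quad(n_i\text{ a basis of }r^\perp),\qquad\mathbb R\,a\odot n=V_a\cap V_n.\tag{7}$$

**Lemma 5.** If $u$ is basic and $0<\lambda<1$, then $f_\lambda u^2$ is addable.

*Proof.* By Lemma 4, (6) and (7), $wu^2$ is addable.

We next show that $u^2$ is addable. Choose $n$ with $u\notin T_n^\perp$. Basic matrices and $T_n^\perp$ together span $\mathbb S$. So there is a complement $Z$ of $T_n^\perp$ with a basis of basic matrices $u_i$, one of which is $u$. Let $\Pi$ be the projection onto $T_n$ along $Z^\perp$.

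Laminate a proportion $p$ of $X_0$ with $X_0+kw\sum u_i^2$, and let $k\to\infty$. In (4) this forces $v=\Pi x/p$. The limit law is
$$X_0[x]+\tfrac{1-p}{p}X_0[\Pi x].$$
The form $X_0[\Pi\,\cdot\,]$ has range $Z$. Lemma 4, (6) and (7) now show that $u^2$ is addable.

Finally we combine the two. Suppose that the vectors $(c_i)$ with $\sum c_iu_i\in T_n^\perp$ form a line, spanned by $c$. Then $v\mapsto(u_i\cdot v)_i$ maps $T_n$ onto $c^\perp$. For $k_i>0$, Cauchy–Schwarz gives
$$\mathcal R_n\Big(\sum k_iu_i^2\Big)=\frac{\big(\sum c_iu_i\big)^2}{\sum c_i^2/k_i}.$$

- In (H), for orthonormal $r,n$, take $u_{1,2}=(r\pm n)\otimes(r\pm n)$ and $u_3=n\otimes n$. Then $c=(1,1,-2)$. Take $k_1=k_2=2/(1-\lambda)$ and $k_3=4w/\lambda$.
- In (L), for orthonormal $a,n$, take $u_{1,2}=a\odot n\pm(a\otimes a-n\otimes n)$. These are trace free of rank two, hence basic, and $c=(1,1)$. Take $k_1=1/(1-\lambda)$ and $k_2=w/\lambda$.

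The results are $4f_\lambda(r\otimes r)^2$ and $4f_\lambda(a\odot n)^2$. ∎

## 4. Mechanisms

### 4.1 A criterion

We must pass from basic matrices to arbitrary ones without adding any unwanted stiffness or compliance. This reduces to a geometric problem that involves neither frequency nor material constants.

**Definition.** A *$\delta$-mechanism* for $u\in E\setminus\{0\}$ consists of a bounded dual field $\pi$ with values in $E$ and mean $u$, a linear map $x\mapsto\tilde x$ from $\mathbb S$ to trial fields, and a periodic measurable set $D$, such that:

- (M1) $\langle|\tilde x-x|^2\rangle\le\delta^2|x|^2$;
- (M2) every $\tilde x$ vanishes on $D$;
- (M3) outside $D$, the values of $\pi$ lie in finitely many basic lines;
- (M4) $\pi\cdot\tilde x=g\,l(x)$, with a fixed function $g\ge0$ and a linear functional $l$.

**Lemma 6.** If $u$ has a $\delta$-mechanism for every $\delta>0$, then $f_\lambda u^2$ is addable.

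*Proof.* For $\delta<1/2$, the map $x\mapsto\langle\tilde x\rangle$ is invertible. After composing with its inverse, we may assume $\langle\tilde x\rangle=x$, with $2\delta$ in (M1). Averaging (M4) lets us normalize $\langle g\rangle=1$ and $l(x)=u\cdot x$.

Let $(X,\theta)\in\mathcal L$, and put $f=tf_\lambda$ with $t>0$. Define
$$b(y,w)=\begin{cases}kwB_E,&y\in D,\\[2pt] \dfrac{f(w)}{g(y)+1/k}\,\pi(y)^2,&y\notin D.\end{cases}$$
By (M3) and Lemma 5, $b$ is a finite combination of addable functions with bounded nonnegative weights. Approximating the weights by simple functions shows that the effective law $X'$ of $X+b(y)$ satisfies $(X',\theta)\in\mathcal L$.

The trial field $\tilde x$ gives
$$X'[x]\le X[x]+4\delta^2\|X\|\,|x|^2+f\,(u\cdot x)^2.$$
Conversely, let $\bar x$ be any trial field with mean $x$. Then $\langle X[\bar x]\rangle\ge X[x]$, and Cauchy–Schwarz gives
$$(u\cdot x)^2=\langle\pi\cdot\bar x\rangle^2\le\langle b[\bar x]\rangle\left(\frac{1+1/k}{f}+\frac{\langle B_E^{-1}[\pi]\rangle}{kw}\right).$$
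Let $k\to\infty$ and then $\delta\to0$. The two bounds give $X'\to X+fu^2$ for every $w$. ∎

### 4.2 Bars and bodies

We build mechanisms with three elementary tools.

**Bar stresses.** Let $\psi\ge0$ be a smooth radial mollifier of radius $\rho$. A bar $[a,b]$ with unit direction $s$ and tension $T$ carries the stress
$$\beta(y)=T\,s\otimes s\int_{[a,b]}\psi(y-y')\,d\mathcal H^1(y').$$
It satisfies
$$\int\beta\cdot e(\varphi)=T\,s\cdot\big((\psi*\varphi)(b)-(\psi*\varphi)(a)\big).$$
If the bar forces balance at a node, that node contributes nothing to the divergence of the total stress.

**Bar displacements.** Consider a periodic framework whose bars meet only at common endpoints, or cross transversally two at a time. Assign a displacement $v_a$ to each node $a$. The *elongation* of $[a,b]$ is $s\cdot(v_b-v_a)$.

At each crossing insert a node. Choose its displacement so that its axial component along each of the two bars equals that of the bar's initial point. A bar without elongation then splits into pieces without elongation. Any other bar has just one piece that elongates.

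For small $\rho$, each piece has a *slice*: a portion of its $2\rho$-tube, between two cross-sections, that meets no other tube. Take $v$ constant near each node, and along each piece set
$$v(y)=v_a+\Theta(s\cdot y)(v_b-v_a).$$
Here $\Theta$ is smooth and nondecreasing, and rises from $0$ to $1$ within the slice. Then $e(v)=0$ outside the slices. On a slice,
$$e(v)=\Theta'\,(v_b-v_a)\odot s,\qquad\beta\cdot e(v)=g\,T\,s\cdot(v_b-v_a),\tag{8}$$
with a fixed $g\ge0$. If the elongation is zero, $e(v)$ is a multiple of a slip and is orthogonal to $\beta$.

Bars may also end inside a body on which $v$ is constant. We then take their slices outside the body.

**Body stresses.** Let $K$ be a bounded connected Lipschitz domain. By Korn's inequality and the Riesz theorem, a bounded functional $\ell$ on $H^1(K)^N$ that vanishes on rigid motions has the form $\int_K\tau\cdot e(\varphi)$, with
$$\|\tau\|_{L^2(K)}=\sup_\varphi\ \ell(\varphi)/\|e(\varphi)\|_{L^2(K)}.\tag{9}$$
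So loads in $K$ with zero total force and moment can be equilibrated by a stress supported in $\overline K$.

## 5. Mechanisms at high viscosity

Here $\pi$ is a stress and $\tilde x$ is a strain. The set of $u$ for which $f_\lambda u^2$ is addable is closed and invariant under scalar multiplication. It suffices to treat a dense set of directions.

We construct a framework with balanced tensions, and take $\pi$ to be its stress. For each $\xi\in\mathbb S$ we give nodal displacements, linear in $\xi$, under which only one designated bar can elongate. We extend the interpolated displacement to $v=\xi y+\text{periodic}$, and put $\tilde\xi=e(v)$.

Let $D$ be the part of $\operatorname{supp}\pi$ outside the slices. Then (8) gives (M2)–(M4). Only (M1) requires further checking.

### 5.1 Dimension $N\ge3$

Let $\gamma_1,\dots,\gamma_N$ be a rational basis, $\Lambda$ its lattice, and $\gamma_0=0$. Choose $0<|q_i|<1/N$ for $1\le i\le N$, and set
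$$q=\sum_{i=1}^Nq_i\gamma_i,\qquad q_0=1-\sum_{i=1}^Nq_i,\qquad p_i=q-\gamma_i.$$
Use the bars $[\gamma_i,q]$, $0\le i\le N$, and their translates by $\Lambda$.

These meet only at endpoints. Indeed, suppose that
$$(1-t)q+t\gamma_i\equiv(1-t')q+t'\gamma_j\pmod\Lambda,\qquad t,t'\in[0,1].$$
A lattice coordinate with index different from $i,j$ gives $t=t'$. Then either $i=j$ or $t\in\{0,1\}$.

Since $\sum_{i=0}^Nq_ip_i=0$, the tensions $q_i|p_i|$ balance at every node. The mean stress is proportional to
$$\sum_{i=0}^Nq_i\,p_i\otimes p_i=\sum_{i=1}^Nq_i\,\gamma_i\otimes\gamma_i-q\otimes q.$$
Scaling all of $q_1,\dots,q_N$ towards zero and varying the rational basis shows that these directions are dense in $\mathbb S$.

Displace $\gamma\in\Lambda$ by $\xi\gamma$, and $q+\gamma$ by $\xi\gamma+b$. Since $q_0\ne0$, the vectors $p_1,\dots,p_N$ are independent. We can therefore choose $b$, linear in $\xi$, with $(b-\xi\gamma_i)\cdot p_i=0$ for $i\ge1$. Only bar $0$ can elongate.

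Interpolate these displacements by $v_0$ on a fixed neighbourhood of the framework. Segments have zero $H^1$-capacity for $N\ge3$. So there is a smooth periodic cutoff $\zeta$, supported in that neighbourhood and equal to $1$ near the framework, with arbitrarily small $H^1$ norm. Then
$$v=\xi y+\zeta(v_0-\xi y)$$
satisfies (M1). Finally, choose the mollification radius so small that $\zeta=1$ near $\operatorname{supp}\pi$.

### 5.2 Dimension $N=2$

Use orthonormal axes with rational directions. By density it suffices to treat
$$u=\begin{pmatrix}1/\alpha&1\\1&1/\alpha'\end{pmatrix},\qquad0<|\alpha|,|\alpha'|<\tfrac12.$$
The period lattice is $R\mathbb Z^2$, with $R$ a large integer.

**Framework.** Put $s=(1,\alpha)$. The *lever* $L_k$ is the segment with centre $ke_1$ and ends $ke_1\pm(1,-\alpha)/2$. Join $L_k$ to $L_{k+1}$ by the parallel bars
$$a_k=[ke_1,\ ke_1+s/2],\qquad b_k=[(k+1)e_1-s/2,\ (k+1)e_1].$$
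Construct a vertical chain $L'_k,a'_k,b'_k$ by exchanging the coordinates and replacing $\alpha$ by $\alpha'$. Modulo the periods, the chains meet only at the origin. Weld $L_0$ and $L'_0$ into a cross.

Make each lever, and the cross, a rigid framework as follows. Treat its half-segments as bars. Add one node in general position near its centre, and join this node to the centre and to all the ends. The resulting triangulated framework carries any loads with zero total force and moment. Use the same bracing for all ordinary levers in each chain. There are then finitely many local configurations, independent of $R$.

**Tensions.** The vector $ue_1$ is parallel to $s$. For $0\le k<R$, let $a_k$ and $b_k$ exert the forces $(k+1)ue_1$ and $-k\,ue_1$ on $L_k$. They exert the opposite forces on $L_{k+1}$.

The total force on each lever is zero. For $0<k<R$, the moments about $ke_1$ are $-k\,e_1\wedge ue_1$ from $b_k$ and $k\,e_1\wedge ue_1$ from $a_{k-1}$, so they cancel. On $L_0=L_R$ there remains the moment $R\,e_1\wedge ue_1=R$.

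Use $ue_2$ in the same way in the vertical chain. It leaves the moment $R\,e_2\wedge ue_2=-R$ on $L'_0$. The cross is therefore balanced too.

The total forces through vertical and horizontal sections are $ue_1$ and $ue_2$. So the mean stress is $u/R$, and we multiply all tensions by $R$. Delete the unloaded bars $b_0$ and $b'_0$.

**Displacements.** Write $y^\perp=(-y_2,y_1)$. Give $L_k$ and $L'_k$ the rigid motions
$$k\xi e_1+\omega(y-ke_1)^\perp,\qquad k\xi e_2+\omega'(y-ke_2)^\perp,$$
where
$$\omega=\xi_{12}+\xi_{11}/\alpha,\qquad\omega'=-\xi_{12}-\xi_{22}/\alpha'.$$
Consecutive motions differ by a translation perpendicular to the connecting bars.

Give the whole cross the motion of $L_0$. This changes the motion of $L'_0$ by a rotation about its centre. That rotation does not affect $a'_0$ or $b'_{R-1}$, which are attached at the centre. Hence only $a'_{R-1}$ can elongate.

All nodal displacements differ from $\xi y$ by $O(|\xi|)$, uniformly in $R$. Interpolate and cut off at a fixed radius. Then $\tilde\xi-\xi$ is $O(|\xi|)$ and is supported on an area $O(R)$ in a period of area $R^2$. This proves (M1) for large $R$, and completes the proof of Theorem 2 in regime (H). ∎

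## 6. Mechanisms at low viscosity

Now $\pi$ is a strain and $\tilde x$ is a stress. If $N=2$ and $E=\mathbb S_0$, every element of $E$ is basic and Lemma 5 suffices. In all other cases, fix $u\in E\setminus\{0\}$.

The mechanism consists of large blocks joined by struts, which transmit almost uniform stresses. Each strut gets a slight kink, and one rigid frame drives all the kinks. The frame travels a distance $1/\eta$ and receives forces of order $\eta$. It therefore couples distant struts while changing the stress arbitrarily little.

### Step 1. Geometry

Take the block $Q=(0,R)^N$ and the period lattice $(R+6)\mathbb Z^N$. Over the face $\{y_i=R\}$, call $y_i-R$ the *height*. The next block begins at height $6$.

The *frame* $W$ is $(0,R+4)^N\setminus[0,R+3]^N$, with the holes described below removed. Over each of these $N$ faces it is a plate between heights $3$ and $4$.

For each $i$, fix a basis $s_{i1},\dots,s_{iN}$ of unit vectors with $0<s_{ij}\cdot e_i<1$. For $s=s_{ij}$, let $c$ be the unit vector along $e_i-(s\cdot e_i)s$. Then $c\perp s$ and $0<c\cdot e_i<1$. No $c$ is parallel to $e_1$. We can therefore fix a unit vector $a\perp e_1$ with $a\cdot c\ne0$ for all these vectors $c$.

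A *unit* with direction $s$ consists of:

- a *strut* in direction $s$ from height $-1$ to height $7$, with a node, the *knee*, at height $1$;
- a *link* from the knee, in direction $c$, to height $7/2$;
- a *hole*, consisting of the points of the plate within distance $1$ of the line of the strut.

The link enters the plate at distance at least $2$ from that line, so it ends inside $W$.

If $N=2$, the hole cuts the plate. In that case add three disjoint *bridge* bars across it, between heights $3$ and $4$, ending inside the plate on either side. Two are parallel to the face and the third is slightly inclined. They cross the strut transversally, and together they can transmit any force and moment.

Fix $\ell$ so large that the $N$ units for a face and a vertical cylinder of radius $1$ fit over a cubical patch of side $\ell$. Keep them at distance at least $1$ from one another and from the lateral boundary. Let $R$ be a multiple of $\ell$, and repeat the units over all patches of the $N$ faces.

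Over one patch of face $1$, keep the cylinder as a *post* from height $-1$ to height $7/2$. Choose finitely many bars joining its two ends, within distance $1/2$ of its axis. All are perpendicular to $a$ except one, the *gauge*.

These bars can be chosen so that they exert any prescribed force and moment on $W$. To see this, let $r$ be a rigid motion that does no work against any possible bar perpendicular to $a$. Then $r(y)$ is parallel to $a$ on an open set, so $r$ is a constant multiple of $a$. If it also does no work against the gauge, then $r=0$. So finitely many such bars span all forces and moments.

Fix a small mollification radius $\rho$, independent of $R$.

### Step 2. Almost uniform stresses

For $\Sigma\in\mathbb S$, give the struts the tensions determined by
$$\sum_jT_{ij}s_{ij}=\ell^{N-1}\Sigma e_i.$$
All other bars are unloaded for now. Let $\beta$ be the total strut stress.

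Index the struts by $m$. Let $i(m)$ be the face of strut $m$, $y_m$ its lower end, and $y'_m\in Q$ its upper end translated by $-(R+6)e_{i(m)}$. For periodic $\varphi$ we have $\int\beta\cdot e(\varphi)=-\Phi(\varphi)$, where
$$\Phi(\varphi)=\sum_mT_ms_m\cdot\big((\psi*\varphi)(y_m)-(\psi*\varphi)(y'_m)\big).$$
This is a functional on $H^1(Q)^N$, and it vanishes on constants. For $\varphi=\Omega y$ with $\Omega$ skew,
$$\Phi(\varphi)=(R+6)R^{N-1}\sum_i\Sigma e_i\cdot\Omega e_i=0.$$

Compare $\Phi$ with $\int_Q\Sigma\cdot e(\varphi)=\int_{\partial Q}\Sigma n\cdot\varphi$. The two functionals assign the same total force to each boundary patch. Apply the Poincaré and trace inequalities in the box of depth $2$ beneath each patch. These boxes have total volume $O(R^{N-1})$, so
$$\Big|\Phi(\varphi)-\int_Q\Sigma\cdot e(\varphi)\Big|\le c_0|\Sigma|R^{(N-1)/2}\|\nabla\varphi\|_{L^2(Q)}.$$
Both functionals vanish on rigid motions. By the scale-invariant Korn inequality on a cube, we may replace $\nabla\varphi$ by $e(\varphi)$, with $c_0$ still independent of $R$.

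By (9), the difference is represented by a field $\tau$ on $Q$ with $\|\tau\|_2^2\le c_0^2R^{N-1}|\Sigma|^2$. Thus
$$\sigma^0=\beta+(\Sigma+\tau)1_Q$$
is a periodic stress field, linear in $\Sigma$, and
$$\langle|\sigma^0-\Sigma|^2\rangle=O(R^{-1})|\Sigma|^2.$$
Fix $R$ so that this is at most $\delta^2|\Sigma|^2/4$.

### Step 3. Kinking the struts

For small $\eta>0$, put
$$d_m=(R+6)\,s_m\cdot ue_{i(m)},\qquad\eta_m=\frac{\eta\,d_m}{a\cdot c_m}.$$
Rotate the lower part of strut $m$ about its knee into the direction $s_m-\eta_mc_m$. Give it tension $T_m\sqrt{1+\eta_m^2}$, and give the link tension $-\eta_mT_m$. The knee is balanced, since
$$T_ms_m-T_m(s_m-\eta_mc_m)-\eta_mT_mc_m=0.$$

The links exert forces $O(\eta|\Sigma|)$ on $W$. Choose tensions of the same order in the post bars to cancel their total force and moment. If $N=2$, first use the bridges to balance the pieces of $W$ one by one, working towards the piece that holds the post. By (9), a stress supported in $\overline W$, of norm $O(\eta|\Sigma|)$, now cancels the divergence there.

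The total change in stress tends to zero in $L^2$ as $\eta\to0$. It is supported in $[0,R+4]^N$, which embeds in the period torus. As a compactly supported symmetric field, it has a divergence that annihilates rigid motions. That divergence is now supported in a fixed compact subset of $Q$. A cutoff and (9) give a correction in $Q$ that cancels it and also tends to zero.

All these choices can be made linear in $\Sigma$. For small $\eta$ we obtain stress fields $\tilde\Sigma$ satisfying (M1). They are supported in the closed periodic set $K$ formed by the block, the frame, the post and the tubes of the bars. With $D$ the complement of $K$, (M2) holds.

### Step 4. The displacement

We require $v(y+(R+6)k)=v(y)+(R+6)uk$ for $k\in\mathbb Z^N$. Set $v=0$ near $\overline Q$ and $v=a/\eta$ near $\overline W$. At knee $m$, set
$$v_m=\frac{a\cdot c_m}{\eta}\,c_m+d_ms_m.$$
The upper part of the strut, its lower part and the link all have zero elongation:
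$$\big((R+6)ue_{i(m)}-v_m\big)\cdot s_m=0,\qquad v_m\cdot(s_m-\eta_mc_m)=0,\qquad(a/\eta-v_m)\cdot c_m=0.$$
The bridges have equal displacements at their two ends. Interpolate along all these bars as in §4.2.

On the post, set $v=\Theta(y_1)a/\eta$, where $\Theta$ increases from $0$ to $1$ between heights $1$ and $2$. There $e(v)=\Theta'\,a\odot e_1/\eta$. This slip is orthogonal to the stress of every post bar except the gauge.

Near $K$, the field $v$ is smooth and divergence free, and $e(v)$ takes values in finitely many basic lines. By (8), the product $\tilde\Sigma\cdot e(v)$ vanishes outside the gauge. On the gauge it is a fixed nonnegative function times a linear functional of $\Sigma$. This gives (M3) and (M4).

Extend $v$ smoothly to $\mathbb R^N$ with $v-uy$ periodic. If $E=\mathbb S$, take $\pi=e(v)$.

If $E=\mathbb S_0$, then $N\ge3$ and $D$ is connected in the torus. Indeed, the gaps on the two sides of the frame communicate through its holes, and removing the post and the thin tubes does not separate them. The function $\operatorname{div}v$ is compactly supported in $D$, and its mean is $\operatorname{tr}u=0$. A smooth compactly supported function with zero integral on a connected open set is the divergence of a smooth field compactly supported in that set. Subtract such a field from $v$. Then $\pi=e(v)$ is trace free and is unchanged on $K$.

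In both cases $\langle\pi\rangle=u$, so we have a $\delta$-mechanism. Lemma 6 completes the proof of Theorem 2. ∎

## 7. End of the proofs

### Proof of Theorem 1

Clearly (b) implies (a), and §2.4 shows that (a) implies (c). By Theorem 2, it remains to realize (c) with $B=0$. We use the sequential laminates of [7].

For $\theta=0$ there is nothing to prove. Otherwise we are in case 1 or 2. Fix $w$, take $h$ large, and write laws in the form
$$X[x]=X_0[x]+\sup_{\pi\in E}\big(2\pi\cdot x-\Delta[\pi]\big).$$
For the pure fluid, $\Delta=\Delta_h\to0$. By (4), laminating a proportion $p$ of $X$ with the solid replaces $\Delta$ by
$$\Delta'=\big(\Delta+(1-p)\Gamma(n)\big)/p.$$
If the fluid fraction changes from $\vartheta$ to $\vartheta'=p\vartheta$, this reads
$$\vartheta'\Delta'=\vartheta\Delta+(\vartheta-\vartheta')\Gamma(n).$$

Write $M=\sum m_i\Gamma(n_i)$ as a finite convex combination. Start from the pure fluid, and laminate successively with normals $n_i$, lowering the fluid fraction by $(1-\theta)m_i$ at step $i$. These parameters do not depend on $w$. The final law satisfies $\theta\Delta=\Delta_h+(1-\theta)M$. It converges to $X_0+\frac\theta{1-\theta}M^{-1}$. ∎

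### Proof of Corollary 3

1. We have $S=G'$, so $-S$ is completely monotone by (2). Finite pointwise limits preserve this property. Conversely, by Bernstein's theorem, every completely monotone tensor function is a locally uniform limit of finite sums $\sum e^{-r_jt}u_j^2$ with $r_j>0$. Each such sum is $-G'$ for a law of the form (c) in regime (H). Apply Theorem 1 and §2.1.

2. The set $\mathcal M$ is rotation invariant, and $M\mapsto M^{-1}$ is convex. So an isotropic law satisfies (5) for some $M$ exactly when it does so for the spherical average $\overline M$ of $\Gamma(n)$. Here $\Gamma(n)$ is $2m$ times the projection onto $PU_n$, which has dimension $3$ in the $5$-dimensional space $\mathbb S_0$. Hence $\overline M=\frac{6m}5P$, and (5) becomes
$$J(\infty)\ge\frac{3+2\theta}{6m(1-\theta)}P.$$
A positive scalar function $f$ has the form $\int f_\lambda\,d\nu$ exactly when $1/f(1/w)$ does, by the analytic characterization in §2.1. Since $z\widehat g(z)\to g(0+)$ as $z\to\infty$, the claim follows. ∎

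### Convergence of motions

Let $C_h\to C$ in regime (H). Consider a bounded body with density $\varrho>0$, clamped and initially at rest. Apply a force $\mathsf f\in L^2(0,T;L^2)$, extended by zero for $t>T$. Its displacement $\mathsf u_h$ is determined by
$$\varrho z^2\hat{\mathsf u}_h-\operatorname{div}\big(C_h(z)e(\hat{\mathsf u}_h)\big)=\hat{\mathsf f}.$$

On the line $\operatorname{Re}z=1$,
$$\operatorname{Re}\big(\bar zf_\lambda(z)\big)=\frac{|z|^2}{|(1-\lambda)z+\lambda|^2}\ge1.$$
Also $C_h(1)\to C(1)>0$. Testing with $z\hat{\mathsf u}_h$ therefore gives, uniformly for large $h$,
$$\|\hat{\mathsf u}_h\|_{H^1_0}+|z|\,\|\hat{\mathsf u}_h\|_{L^2}\le c\|\hat{\mathsf f}\|_{L^2}.$$
For each $z$ on this line, the solutions converge in $H^1_0$. Dominated convergence and Plancherel's theorem give $\mathsf u_h\to\mathsf u$ in $L^2(0,T;H^1_0)$, where $\mathsf u$ solves the equation with law $C$. Thus the homogenized equations of [6] approximate the motions of every law in Theorem 1, case 1.
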